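# Domino tilings of rectilinear polygons: the power of 2 and 2-adic analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a rectilinear region, possibly with holes, whose corners move linearly with a parameter $n$. We prove that its number of domino tilings is an explicit product over billiard orbits times a locally analytic 2-adic function of $n$. This extends Cohn's 2-adic continuity theorem from the square to all rectilinear lattice polygons, where no product formula is known. It also gives the power of 2 in the tiling number for almost all $n$, up to a logarithmic error, and so answers asymptotically a problem of Barkley and Liu for these regions. We also prove Pachter's step-diagonal conjecture.

## 1. Introduction

A *region* is a finite set $R\subset\mathbb Z^2$. Let $T(R)$ be its number of domino tilings, that is, of perfect matchings of the induced grid graph. A point $(x,y)$ is *black* if $x+y$ is even. We write $v$ for the 2-adic valuation.

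### Previous results

The $2n\times 2n$ square has $2^nf(n)^2$ tilings with $f(n)$ odd (see [Pa]). Cohn [Co] proved that $f$ is 2-adically continuous and satisfies a functional equation. Cheng and Guo [CG] proved an analogue for tori. Both results rest on Kasteleyn's product formulas [Ka]. Propp [Pr] observed 2-adic continuity experimentally in other tiling problems, and pointed out that Cohn's approach presupposes an exact formula.

Without a formula, there are divisibility results for symmetric regions [Ci], for squares with a central hole [T], and for squares with a vacancy [BG]. The best general result is due to Barkley and Liu [BL]. They show that $v(T(R))$ is at least the dimension of the mod 2 kernel of the bipartite adjacency matrix, whose elements they call channels. For simply connected regions they identify channels with families of billiard paths (see also [TV, H]). Roughly, each closed path gives one factor of 2.

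This bound can be far from the truth. Their Problem 7.1 asks how many further factors of 2 each channel carries, and asks for upper bounds.

### New results

The *table* of $R$ is the open set $R+(-1,1)^2$. An *orbit* is a closed billiard trajectory in the table that has slopes $\pm1$, passes through black points, and meets no corner. Orbits are unoriented and traversed once.

Let $\ell(\gamma)$ be the length of an orbit $\gamma$ in units of $\sqrt2$. It is an even integer. Push $\gamma$ slightly off the walls, and let $h(\gamma)$ be the sum of its winding numbers about the points of $\mathbb Z^2\setminus R$. Thus $h=0$ if the table is simply connected. Define
$$
c(\gamma)=\begin{cases}2&\text{if }\ell(\gamma)/2+h(\gamma)\text{ is odd},\\ 2\ell(\gamma)&\text{if it is even},\end{cases}
\qquad B(R)=\sum_\gamma v(c(\gamma)).
$$
We call $c(\gamma)$ the *weight* of $\gamma$.

A *linear family* $(R_n)$ consists of the lattice points in a finite union of axis-parallel rectangles, each corner coordinate having the form $2an+b$ with fixed integers $a,b$. Odd slopes are covered by treating even and odd $n$ separately. Holes, slits, vacancies and narrow corridors are all allowed.

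**Theorem A.** *For every linear family, the following hold for all large $n$.*

*(a) All but $O(1)$ orbits of $R_n$ fall into a fixed number of bands. The $j$th band consists of $n-O(1)$ parallel orbits of the same weight $c_j(n)$. Each $c_j$ is either the constant $2$ or an affine function of positive slope.*

*(b) Put $L=\prod_jc_j$, and define $F$ by*
$$T(R_n)=L(n)^n\,F(n).$$
*There is an odd integer $q$ such that, on each residue class modulo $q$, $F$ is the restriction of a locally analytic function on $\mathbb Z_2\setminus\{L=0\}$.*

*(c) We have $v(F(n))\ge -C(1+v(L(n)))^2$ for a constant $C$.*

So an orbit carries $v(c(\gamma))$ factors of 2, in the following sense.

**Corollary B.** *Every linear family satisfies $v(T(R_n))\ge B(R_n)-O(\log^2n)$. Suppose that $R_n$ is tileable for all large $n$. Then for every $\epsilon>0$, the difference $v(T(R_n))-n\,v(L(n))$ is bounded outside a set of upper density at most $\epsilon$. In particular,*
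$$v(T(R_n))=B(R_n)+O(\log n)\quad\text{on a set of density one.}$$

Dilations give the direct analogue of Cohn's theorem. Let $P$ be the interior of a finite union of unit lattice squares. Its *mirror curves* are the billiard trajectories of slopes $\pm1$ through midpoints of unit edges. Define their weights as above, using the lattice points outside $P$ for $h$. Put $\mu(P)=\sum_\gamma v(c(\gamma))$, summed over the mirror curves.

**Theorem C.** *Let $R_n=\mathbb Z^2\cap(2n+1)P$. There is a locally analytic function $f$ on $\mathbb Z_2$ such that, for all large $n$,*
$$T(R_n)=2^{\mu(P)n}f(n).$$
*If these regions are tileable, there are $\alpha_1,\dots,\alpha_s\in\mathbb Z_2$ and a function $\nu$, periodic modulo a power of 2, such that for all large $n$*
$$v(T(R_n))=\mu(P)\,n+\sum_{j=1}^s v(n-\alpha_j)+\nu(n).$$

**Examples.**

1. Suppose that $P$ consists of $k$ squares glued in a tree pattern. It has one mirror curve, of length $2k$. So $\mu=1$ for odd $k$, and $\mu=v(k)+2$ for even $k$. The channel bound is $n+O(1)$ for every $k$. Cohn's square is the case $k=1$.

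2. Remove the point $(2an,2bn)$ from $[1,2mn-1]^2$, where $0<a\le b\le m/2$. The orbits are inscribed rectangles of length $4mn$, and $2a$ of the $m$ bands surround the vacancy. So $L(n)=4^a(8mn)^{m-2a}$. The divisor obtained in [BG] is $2^{mn-1}$.

Finally, a short separate argument proves Pachter's conjecture, in the form recorded in [BL, Conjecture 1.1].

**Theorem D.** *In the square $[1,2r]^2$, choose any $k$ of the dominoes $\{(j,j),(j+1,j)\}$, $1\le j\le r$. The number of tilings containing all of them and the number containing none of them both have valuation exactly $r-k$.*

We do not locate the zeros of $F$, extend Cohn's functional equation, or treat long staircase boundaries such as those of Aztec diamonds.

**Method.** The Kasteleyn operator has horizontal weight $1$ and vertical weight $i$. Since $i$ is 2-adically close to $1$, the operator behaves like a wave operator whose characteristics are the billiard trajectories. Solving along them reduces it to a block Toeplitz matrix of size $O(n)$ plus a perturbation that is 2-adically close to finite rank. The Toeplitz part produces $L(n)^n$. The perturbation is controlled by an estimate modelled on the Dwork–Serre theory of Fredholm determinants [S].

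## 2. Regular functions and symbols

We work over $\mathbb Q_2(i)$, with $|2|=1/2$. Every unit of its ring of integers is $1$ modulo $1+i$. Affine functions have integer coefficients. The letters $C>0$ and $0<\rho<1$ denote constants that may change from line to line.

Given a normed ring filtered by degree, its *weak completion* (cf. [MW]) is the ring of sums
$$
f=\sum_{m\ge0}f_m,\qquad \deg f_m\le m,\qquad \|f_m\|\le C\rho^m. \tag{1}
$$
Allowing $\deg f_m\le C(m+1)$ gives the same ring. Fix a positive multiple $Q$ of 4. We use two weak completions.

**Regular functions.** A *quasi-polynomial* on $\mathbb Z^k$ is a function that is polynomial on each coset of $Q\mathbb Z^k$. We use total degree and the 2-adic supremum norm. By density, this norm can be computed on any translate of the positive orthant. A function is *regular* if it lies in the weak completion.

Regularity is preserved by sums, products and affine substitutions. It is also preserved by summing one variable between affine limits, because this raises the degree of a quasi-polynomial by at most one and does not increase its norm.

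**Symbols.** Consider the power series in $z$ of the form
$$
p(z,n)/(1-z^Q)^m, \tag{2}
$$
where $p$ is a polynomial in $z$ of degree at most $Qm$ whose coefficients are quasi-polynomials in $n$ of degree at most $m$. Such a series is said to have degree at most $m$. Its norm is the supremum of the norms of its coefficients, which equals $\|p\|$.

Let $\mathcal H$ be the weak completion of this ring. A *symbol* is a Laurent series $a=\sum_da_d(n)z^d$ in $\mathcal H[z,z^{-1}]$. Each single coefficient of a symbol is regular in $n$.

**Lemma 1.** *Let $f$ be a regular function of $n$ or an element of $\mathcal H$, with $\|f\|<1$. Let $P_k(n)$ be polynomials of degree at most $k$ and norm at most $1$. Then $\sum_{k\ge 0}P_kf^k$ belongs to the same ring. In particular, so does $(1+f)^{\ell(n)}$ for every affine $\ell$.*

*Proof.* Merge a long initial part of (1) into one term, and increase $\rho$. This gives $f=\sum_{m\ge1}f_m$ with $\deg f_m\le m$ and $\|f_m\|\le\rho^m$. A product $P_kf_{m_1}\cdots f_{m_k}$ with $\sum m_j=m$ has degree at most $2m$ and norm at most $\rho^m$. For the last assertion take $P_k=\binom{\ell(n)}k$. ∎

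**Lemma 2.** *The substitution $z\mapsto1/z$ in the rational functions (2) extends to an automorphism $a\mapsto a^*$ of $\mathcal H$. The function $a_d(n)-a^*_{-d}(n)$ is regular in $(d,n)$. In particular, $a_d(n)$ agrees with a regular function for $d\ge1$.*

*Proof.* The substitution preserves degree and norm, so it extends by continuity. If $a$ has the form (2), the two-sided series $\sum_d(a_d-a^*_{-d})z^d$ is annihilated by $(1-z^Q)^m$. Its coefficients therefore form a quasi-polynomial in $(d,n)$ of degree at most $2m$ and norm at most $\|a\|$. Now sum over (1). ∎

Call a symbol *good* if it is invertible in the ring of symbols and has the form $z^d(u_0(n)+u_1(n)z+\cdots)$ with $|u_0(n)|=1$ for all $n$. Good symbols form a group. They include:

* $1+f$, for $f\in\mathcal H$ with $\|f\|<1$, by Lemma 1.
* Any $g\in\mathbb Z[i][z]$ with unit constant and leading coefficients that divides $1-z^Q$ modulo $1+i$.

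For the second kind, divide with remainder: $1-z^Q=gg_1+g_2$ with $\|g_2\|<1$. Then $gg_1/(1-z^Q)=1-g_2/(1-z^Q)$ is invertible, and hence so is $g$. Any polynomial with unit constant and leading coefficients qualifies once $Q$ is sufficiently divisible.

The basic symbol is
$$
\varphi=-\frac{z+i}{1+iz}=i-\frac{2i}{1+iz}\in\mathcal H.
$$
It satisfies $\|\varphi-1\|<1$ and $\varphi^*=\varphi^{-1}$. Replacing $i$ by $-i$ also inverts $\varphi$. Every power $\varphi^{\ell(n)}$ with $\ell$ affine is good.

**Lemma 3.** *Let $\varepsilon=\pm1$, let $\ell(n)$ be affine, and put $\Delta=1-\varepsilon z^d\varphi^{\ell}$.*

*(i) If $d\ne0$ and $d\mid Q$, then $\Delta$ is good.*

*(ii) If $d=0$ and $\ell=4an+2b$, then $\Delta$ is $c$ times a good symbol. Here $c=2$ if $\varepsilon(-1)^b=-1$, and $c=2\ell$ otherwise.*

*Proof.* (i) After multiplying by a good symbol and changing the signs of $d$ and $\ell$, we may assume $d>0$. Then
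$$
\Delta=(1-z^d)\Big(1+\frac{z^d}{1-z^d}(1-\varepsilon\varphi^\ell)\Big),
$$
and both factors are good.

(ii) We have $\varphi^2=-(1+4u)$, where $u=-iz/(1+iz)^2\in\mathcal H$ is good and has norm $1$. In the first case, $\Delta=1+(1+4u)^{\ell/2}=2(1+f)$ with $\|f\|\le1/2$. In the second case,
$$
\Delta=1-(1+4u)^{\ell/2}=-2\ell u\sum_{k\ge0}\binom{\ell/2-1}{k}\frac{2^k}{k+1}(2u)^k .
$$
By Lemma 1, the sum is $1+f$ with $f\in\mathcal H$ and $\|f\|<1$. ∎

## 3. A determinant theorem

We consider matrices defined for all large $n$. Their rows and columns are indexed by a fixed number of *blocks* $\{0,\dots,N-1\}$, where $n-N$ is constant, together with a fixed finite set of *extra* indices.

Given a margin $C$, call an index $j$ of a block *bulk* if $C\le j<N-C$. Every other index has a label independent of $n$: it is extra, or it lies at a given distance from a given end of a block.

A matrix is *smooth* if the following holds for some margin. Whenever we specify a label or the bulk of a block for the row, and likewise for the column, the entry is a regular function of $n$ and of the bulk indices involved. The margin can always be increased. Write $M\approx M'$ if $M-M'$ is smooth.

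For a symbol $a$, put $\operatorname{Toep}(a)=(a_{j-k}(n))_{0\le j,k<N}$. For a square matrix of symbols, form the corresponding block matrix, with the identity on the extra indices.

**Lemma 4.** *The product, in either order, of a smooth matrix with a smooth matrix or with $\operatorname{Toep}(a)$ is smooth. Moreover $\operatorname{Toep}(a)\operatorname{Toep}(b)\approx\operatorname{Toep}(ab)$. For $a\in\mathcal H$,*
$$\operatorname{Toep}(z^da)^{\mathsf T}\approx\operatorname{Toep}(z^{-d}a^*). \tag{3}$$

*Proof.* Let $S$ be smooth. Choose a margin $C$ for $S$ so large that $a_d$ and $b_d$ vanish for $d<-C$ and are regular in $(d,n)$ for $d>C$.

In $\sum_la_{j-l}S(l,k)$, separate the boundedly many $l$ that are not bulk or satisfy $|l-j|\le C$. With margin $3C$ for $j$ and $k$, each separated term is regular. The remaining nonzero terms form a sum of a regular function between affine limits. The other products are treated in the same way.

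The entries of $\operatorname{Toep}(ab)-\operatorname{Toep}(a)\operatorname{Toep}(b)$ are
$$\sum_{l<0}a_{j-l}b_{l-k}+\sum_{l\ge N}a_{j-l}b_{l-k}.$$
Each sum has at most $C$ nonzero terms. The first vanishes unless $k<C$, and the second unless $j\ge N-C$. Both are therefore smooth. Finally, (3) follows from Lemma 2. ∎

Reversing the order within a block preserves smoothness. Reversing both the rows and the columns of a Toeplitz block transposes it, so (3) describes the result.

**Proposition 5.** *Let $M\approx\operatorname{Toep}(a)$. Suppose that $a$ can be reduced to $\operatorname{diag}(c_1(n),\dots,c_s(n))$, with nonzero $c_j\in\mathbb Z[n]$, by the following operations: adding a symbol multiple of one row or column to another, and multiplying a row or column by a good symbol. Put $L=\prod c_j$.*

*Then $F(n)=L(n)^{-n}\det M$ satisfies the conclusions of Theorem A(b) and (c), with $q$ the odd part of $Q$.*

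*Proof.* **Reduction.** By Lemma 4, each operation can be carried out on $M$ up to a smooth matrix. Additions use matrices of determinant $1$.

To multiply by a good symbol $z^du$, use the triangular matrix $\operatorname{Toep}(u)$ and a cyclic shift by $d$ places. The shift is $\approx\operatorname{Toep}(z^d)$. This multiplies the determinant by $(-1)^{d(N-1)}u_0(n)^N$. By Lemma 1, that factor and its inverse are regular, with unit values.

We may thus assume $M=D+S'$, where $S'$ is smooth and $D$ is diagonal, equal to $c_j$ on block $j$ and to $1$ on the extra indices. The matrix $S=LD^{-1}S'$ is smooth, and
$$
\det M=L^N\sum_{k\ge0}e_k(S)L^{-k}, \tag{4}
$$
where $e_k$ denotes the sum of the principal $k\times k$ minors.

**The minors.** Expand the finitely many regular functions defining $S$ as in (1), so that $S=\sum_mS_m$. Let $E_{k,m}(n)$ be the coefficient of $t^m$ in $e_k(S(t))$, where $S(t)=\sum_mt^mS_m$. It has three properties.

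First, $E_{k,m}$ is a quasi-polynomial of degree at most $m+k$, for $n$ beyond a threshold independent of $k$ and $m$. Indeed,
$$e_k(S(t))=\frac1{k!}\sum_{x_1,\dots,x_k}\det\big(S(t)(x_\alpha,x_\beta)\big)_{\alpha,\beta\le k},$$
where the $x_\alpha$ range independently over the labels and the bulk intervals.

Second, $\|E_{k,m}\|\le C^k\rho^m$. This is the ultrametric inequality, applied to the definition of $e_k$ as a sum of minors.

Third, $E_{k,m}=0$ unless $m\ge k^2/(2C)-k$. To see this, fix $n$. The rows of $S_0,\dots,S_p$ are quasi-polynomials of degree at most $p$ on each bulk interval, so together they span a space of dimension at most $C(p+1)$. If a minor with rows taken from $S_{m_1},\dots,S_{m_k}$ is nonzero, where $m_1\le\dots\le m_k$, then $\alpha\le C(m_\alpha+1)$ for every $\alpha$. Summing over $\alpha$ gives the claim.

The last two properties give $v(e_k(S))\ge\delta k^2-Ck$ for some $\delta>0$. Minimizing over $k$ in (4) proves (c).

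**Analyticity.** We use a standard estimate (cf. [A]). A polynomial in $y$ of degree $p$ and norm at most $1$ is an integral combination of the $\binom yj$ with $j\le p$. Substitute $y=y_0+2^hx$ with $y_0\in\mathbb Z$. The numerator of $\binom yj$ becomes divisible by $2^{\sum_{e=1}^h\lfloor j/2^e\rfloor}$. By Legendre's formula, all coefficients in $x$ then have absolute value at most $2^{p/2^h}$.

Fix a class modulo $q$ and a point of $\mathbb Z_2$ where $L\ne0$. The integers of that class in a small disc about the point form a progression $n=r+2^hQx$. Take $h$ so large that $2^{1/2^h}\rho<1$ and $L(n)/L(r)\in1+2\mathbb Z_2[x]$. Then $E_{k,m}L^{-k}$ is a convergent power series in $x$, with coefficients bounded by
$$(C')^k(2^{1/2^h}\rho)^m .$$
By the third property, these bounds tend to zero over the nonzero terms. So the sum in (4) is a convergent power series in $x$. The same estimate shows that the regular factors removed earlier are locally analytic. This proves (b). ∎

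## 4. The Kasteleyn matrix and its sign

Kasteleyn's method gives $T(R_n)$ as a determinant up to a fourth root of unity. We must control how that root depends on $n$. A *phase* is a function of $n$ with values in $\{\pm1,\pm i\}$ that is eventually periodic modulo a power of 2. Multiplying by a phase does not affect Theorem A.

Translate the family, preserving colors, into a box $W=[0,2an]^2\cap\mathbb Z^2$. For large $n$, both $R_n$ and $W\setminus R_n$ are disjoint unions of a fixed number of lattice rectangles whose corners are affine in $n$ with even slopes. The excess of black over white points in $R_n$ is therefore constant. If it is nonzero, then $T(R_n)=0$ and parts (b) and (c) are trivial. Whenever we take determinants, we assume it is zero.

Tile each rectangle of $W\setminus R_n$ by horizontal dominoes from the left, and tile any leftover column by vertical dominoes from the bottom. One corner remains when both sides are odd. Let $Z$ be the set of these corners. From each $u\in Z$ draw a *cut*: the ray starting at $u+(\frac12,0)$ in direction $(1,1)$.

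Let $K$ have rows indexed by the white points and columns by the black points of $R_n$, both ordered by $y$ and then by $x$. Its entry is $1$ for a horizontal edge and $i$ for a vertical edge, multiplied by $-1$ for each cut crossing that edge. All other entries are zero.

An *elementary count* is the number of points $u$, or of pairs $(u,u')$, in $W$ that satisfy a fixed Boolean combination of parity conditions and inequalities
$$\lambda(u)\le A(n),\qquad \lambda(u')\le A(n),\qquad\lambda(u-u')\le A(n).$$
Here $A$ is affine and $\lambda\in\{x,y,x+y,x-y\}$.

We use the parametric form of Ehrhart's theorem [BP, §4]. If a polytope is defined by a fixed integer matrix and right-hand sides affine in $n$, then its number of lattice points is eventually polynomial on residue classes. The modulus can be taken to be the least common multiple of the nonzero maximal minors.

For elementary counts these minors are powers of 2, up to sign. Indeed, among any four of the forms above, two are functions of the same one of $u$, $u'$, $u-u'$. So their determinant factors into two determinants in $\{0,\pm1,\pm2\}$. Parity conditions only add further factors of 2. Hence an elementary count, reduced modulo any power of 2, is eventually periodic modulo a power of 2.

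**Lemma 6.** *$\det K$ is a phase times $T(R_n)$.*

*Proof.* Fix a tiling $\tau$, viewed as a bijection from white to black points. Write $\doteq$ for equality up to a phase independent of $\tau$. Order all of $R_n$ by $y$ and then $x$. Draw the dominoes as chords on this ordered set, and let $\mathrm{cr}$ be the number of crossing pairs.

Let $w_1<\dots<w_m$ be the white points, and let $p$ be the number of dominoes whose black point comes first. Computing the sign of the list $w_1,\tau w_1,w_2,\tau w_2,\dots$ in two ways gives
$$(-1)^{\mathrm{cr}+p}=\operatorname{sgn}(\tau)\,(-1)^{\binom m2+\#\{(b,w):\,b<w\}},$$
where $b$ is black and $w$ is white. Also $m-2p=\sum_{\rm black}(x+y)-\sum_{\rm white}(x+y)$, which is a combination of elementary counts. Thus $\operatorname{sgn}(\tau)\doteq(-1)^{\mathrm{cr}}$.

Only vertical dominoes cross. Consider the points of $R_n$ lying to the left of the top of a vertical domino, in the same row. Those in horizontal dominoes come in pairs. Each of the others belongs to a domino crossing the given one, and every crossing arises exactly once in this way. Therefore
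$$\mathrm{cr}\equiv V_1+\sum_{u\in W\setminus R_n}h_u\pmod2 .$$
Here $V_0$ and $V_1$ count the vertical dominoes in even and odd columns, and $h_u$ counts those whose top is to the right of $u$ in its row.

For any set $U$, the number of dominoes with exactly one point in $U$ has the parity of $|U\cap R_n|$. We obtain three facts.

* If $u,u'$ are horizontally adjacent missing points, then $h_u=h_{u'}$.
* If $u$ and $u'=u+(0,1)$ are missing, then $h_u+h_{u'}$ has the parity of the number of points of $R_n$ to the right of $u$ in its row.
* If $u=(x_u,y_u)\in Z$ and $d_u$ dominoes cross its cut, then $h_u+d_u$ has the parity of the number of points of $R_n$ with $y\ge y_u$ and $x-y>x_u-y_u$.

Summing over our tiling of $W\setminus R_n$, we see that $\sum h_u+\sum_{u\in Z}d_u$ has the parity of a sum of elementary counts. The term of $\tau$ in $\det K$ is therefore
$$\operatorname{sgn}(\tau)\,i^{V_0+V_1}(-1)^{\sum d_u}\doteq i^{V_0-V_1}.$$
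Finally, $2(V_0-V_1)=\sum_{R_n}(-1)^x$, so this is a phase independent of $\tau$. ∎

## 5. Elimination along billiard trajectories

We regard the columns of $K$ as unknowns $f(b)$ at the black points, and its rows as linear forms in these unknowns.

### 5.1. Pieces and corridors

The lines $x\in2n\mathbb Z$ and $y\in2n\mathbb Z$ form the *coarse grid*. Let the integer $C_0$ exceed by at least 2 the absolute values of all constant terms defining the family.

In each coarse square, the lattice points at distance at least $C_0$ from the boundary are either all in $R_n$ or all outside it. In the first case the square is *full*.

Next consider the lattice lines parallel to a coarse edge and within distance $C_0$ of it, restricted to the span of the edge shortened by $C_0$ at each end. Each is either entirely *present* in $R_n$ or entirely *absent*. We attach *pieces* to the edge as follows.

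* If all these lines are present, take a *diamond* $|x-x_0|+|y-y_0|\le r$ centered at the midpoint of the edge.
* Otherwise, for each adjacent full square, call the absent line nearest to the center of that square its *wall*. Take a diamond centered at the point of the wall nearest the midpoint of the edge, and keep the half on the side of the square. This is a *triangle*.

In both cases choose $r=n-10C_0$ or $r=n-10C_0-1$, so that the vertices of the piece are black. The choice does not depend on $n$.

The pieces have disjoint interiors and avoid the cuts, since the cuts stay within $2C_0+1$ of coarse diagonals. All lattice points of a piece, except those on its wall, belong to $R_n$.

A *corridor* is a maximal set of consecutive present lines lying between two absent ones. Every point of $R_n$ lies in a piece, in a corridor, within $O(1)$ of a diagonal of a full square, or within $O(1)$ of a coarse vertex.

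### 5.2. Eliminating the interior of a piece

Consider a piece on a vertical coarse edge. Reflect it if necessary so that it has a leftmost vertex $o$. Write $f(j,k)$ for the unknown at $o+j(1,1)+k(1,-1)$. A diamond is given by $0\le j,k\le r$. A triangle is given by $j,k\ge0$ and $j+k\le r$, and we put $f=0$ on its wall $j+k=r$.

The rows at the white points of the piece are
$$
f(j,k)+f(j-1,k-1)+if(j,k-1)+if(j-1,k),\qquad j,k\ge1. \tag{5}
$$
No other row involves the interior unknowns.

Let $g$ be the function on $0\le j,k\le r$ that agrees with $f$ when $j=0$ or $k=0$ and makes all the expressions (5) vanish. If $g(0,k)=0$ for all $k$, then the generating functions $g_k=\sum_jg(j,k)z^j$ satisfy $g_k=\varphi g_{k-1}$ through degree $r$. Let $\kappa(d,m)$ be the coefficient of $z^d$ in $\varphi^m$. By linearity and symmetry, for $j,k\ge1$,
$$
g(j,k)=\sum_{j'=1}^j\kappa(j-j',k)f(j',0)+\sum_{k'=1}^k\kappa(k-k',j)f(0,k')+\kappa_0(j,k)f(0,0). \tag{6}
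$$
By Lemmas 1 and 2, $\kappa(d,m)$ is regular in $(d,m)$ for $d\ge1$. Also $\kappa(0,m)=(-i)^m$ is regular. Applying (6) to the solution $(-1)^k$ shows that $\kappa_0$ is regular.

The forms $f(j,k)-g(j,k)$ are unitriangular combinations of the rows (5), so we may use them as rows instead. Each interior unknown now occurs only in its own row, with coefficient $1$. Delete these rows and columns.

For a diamond, the remaining rows are
$$
f(j,r)-g(j,r)\qquad\text{and}\qquad f(r,k)-g(r,k). \tag{7}
$$

For a triangle, the remaining rows are $-\omega_j$ for $1\le j<r$, where $\omega_j=g(j,r-j)$ and $\omega_0=0$. We transform them by the method of images. The function
$$G(j,k)=g(j,k)+g(r-k,r-j)$$
satisfies the same recurrence as $g$. It equals $2\omega_j$ when $j+k=r$, and $-i(\omega_j+\omega_{j-1})$ when $j+k=r+1$. By induction, for $j+k>r$,
$$G(j,k)=(-i)^{j+k-r}\omega_j+(\text{a combination of }\omega_1,\dots,\omega_{j-1}).$$
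So a triangular transformation, whose determinant is a phase, replaces these rows by
$$
G(j,r)=f(0,r-j)+g(j,r),\qquad1\le j<r. \tag{8}
$$

For a piece on a horizontal coarse edge, interchange $x$ and $y$ and divide its rows by $i$. The same calculation applies with $-i$ in place of $i$, and hence with $\varphi^{-1}$ in place of $\varphi$.

### 5.3. The remaining matrix

Each half-diagonal of a full square, from its center to a corner, runs between two pieces. Between their sides, inclusive, lie a fixed number of black diagonals alternating with white diagonals.

Choose $N=n-C_1$, with $C_1$ a large constant. Form blocks as follows, always taking the middle portion of the relevant segment, at constant offsets from its ends.

* On each of these black diagonals take $N$ consecutive points. This block of columns is a *gate*.
* On each of these white diagonals take $N$ consecutive points. This block of rows is a *link of length $1$*, joining the two neighboring gates.
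* From each family of rows in (7) or (8) take $N$ consecutive rows. This is a *link of length $r$*. It joins opposite sides of a diamond, or the two sloping sides of a triangle.
* On each line of a corridor take $N$ consecutive black points and $N$ consecutive white points.

A fixed number of rows and columns remain, at fixed offsets from coarse vertices and centers of coarse squares. These are the extra indices. Call the resulting matrix $M$.

Each row is still labelled by a white point. The number of inversions in each reordering that we use is a sum of elementary counts. So Lemma 6 gives
$$
T(R_n)=(\text{a phase})\cdot\det M. \tag{9}
$$

Each gate belongs to exactly two links, one on each side. Gates and links therefore form disjoint cycles. A billiard trajectory leaving the bulk of a gate at right angles follows a link to the next gate, and travels exactly the length of that link. It reflects once in a triangle and not at all in other links.

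Choose a direction around each cycle. If its trajectories cross a gate in direction $(e_1,e_2)$, number the points of that gate in direction $(e_1,-e_2)$. This rule is invariant under horizontal and vertical reflections. So each link sends the trajectory at index $j$ to index $j+d$, for a constant $d$ depending on the link. Number the rows of the link in the same sense.

**Lemma 7.** *We have $M\approx\operatorname{Toep}(a)$, where $a$ is a direct sum of one matrix for each cycle and one for each corridor. Up to a good factor, the row of $a$ for a link of length $r$ and shift $d$, from a gate $f$ to a gate $f'$, is*
$$
f'-\varepsilon z^d\varphi^rf. \tag{10}
$$
*Here $\varepsilon$ is $-1$ raised to the number of reflections and cut crossings along the link.*

*Proof.* In each case the factor $z^d$ records the offsets between the blocks, and we suppress it.

For a link of length $1$, the numbering rule puts the rows in the form (5), apart from the signs of the cuts. Along the link, a cut between two adjacent diagonals crosses all the edges between them. The symbol is thus $\pm(1+iz)f'\pm(z+i)f$, which gives (10).

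For a piece on a vertical edge, substitute (6) into (7) or (8). In $g(j,r)$, the first sum gives $\operatorname{Toep}(\varphi^r)$ on the side $k=0$. The second sum has coefficients $\kappa(r-k',j)$, and the third term has coefficient $\kappa_0(j,r)$. These are smooth. This proves (10) for a link traversed away from the side $k=0$. The other link of a diamond is symmetric.

If the link is traversed in the opposite direction, both gates and the rows are numbered in reverse. By (3), this replaces $\varphi^r$ by $\varphi^{-r}$. Since the roles of the two gates are also exchanged, we again obtain (10) up to a good factor.

For a piece on a horizontal edge, §5.2 gives $\varphi^{-r}$, but in coordinates whose numbering is opposite to our rule. So (3) restores $\varphi^r$.

The blocks of a corridor are banded Toeplitz matrices by translation invariance. It remains to consider the extra rows and columns. Their entries arising from a piece are given by (6), (7) and (8), with an index at a fixed distance from $0$ or $r$, and are smooth. Their other nonzero entries are constants in finitely many labelled positions. ∎

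## 6. Proofs of the main results

**Proof of Theorem A.** We reduce each summand of $a$ to diagonal form.

*Corridors.* For a vertical corridor, multiply the rows and columns formally by suitable powers of $z^{1/2}$. The symbol matrix becomes tridiagonal, with $i(z^{1/2}+z^{-1/2})$ on the diagonal and $1$ beside it. For a horizontal corridor the roles of $1$ and $i$ are exchanged.

So each leading principal minor of the original symbol matrix is a monomial times a polynomial with unit constant and leading coefficients. For sufficiently divisible $Q$, all these minors are good. Gaussian elimination then reduces the matrix to the identity.

*Cycles.* The rows (10) around a cycle reduce to
$$\operatorname{diag}\big(1,\dots,1,\ 1-\varepsilon z^d\varphi^{\ell(n)}\big).$$
Now $\ell$ is the total length, $d$ the total shift, and $\varepsilon$ the product of the signs. Take $Q$ divisible by all the nonzero total shifts as well. If $d\ne0$, the last entry is good by Lemma 3(i).

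Suppose that $d=0$. Then the trajectories through the bulk of one gate close up after one turn. They form a band of $n-O(1)$ orbits $\gamma$, each of even length $\ell(n)$.

The slope of $\ell$ is the number of links of the cycle that lie in pieces. These pieces belong alternately to vertical and horizontal coarse edges, and successive vertical edges lie on adjacent coarse lines. Since the cycle closes up, it has an even number of vertical edges. So the slope is a positive multiple of $4$.

An orbit has an even number of reflections, because it returns with its original direction. Thus $\varepsilon$ records the parity of its cut crossings, which is that of $\sum_{u\in Z}\operatorname{wind}(\gamma,u)$. Adjacent missing points have equal winding numbers, and points outside $W$ have winding number zero. Hence $\varepsilon=(-1)^{h(\gamma)}$. By Lemma 3(ii), the last diagonal entry is $c(\gamma)$ times a good symbol.

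Proposition 5 and (9) now prove (b) and (c), with $L$ the product of the weights of these bands.

*The remaining orbits.* Distinct orbits share no unit diagonal. So only $O(1)$ orbits come within a given constant distance of a coarse vertex or the center of a coarse square. If the constant is large, any other orbit cannot enter a corridor or run along a half-diagonal, since it would reach the end. It therefore crosses gates and follows a cycle. Its index changes by $d$ on each turn, so $d=0$ and it belongs to a band. This proves (a). ∎

**Proof of Corollary B.** Every orbit has length $O(n^2)$. So Theorem A(a) gives $B(R_n)=n\,v(L(n))+O(\log n)$. The lower bound follows from (c), since $v(L(n))=O(\log n)$.

Now assume tileability, and fix a class modulo $q$. As $q$ is odd, every disc in $\mathbb Z_2$ contains large integers of this class, at which $F\ne0$. Hence the zeros of the locally analytic extension of $F$ are isolated in $\mathbb Z_2\setminus\{L=0\}$.

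Together with the zeros of $L$, they form a countable compact set. Cover it by finitely many discs of total Haar measure at most $\epsilon$. On the compact complement, $F$ is continuous and nonzero, so $v(F)$ is bounded. The integers of the class that lie in the discs have relative density at most $\epsilon$.

Since $\epsilon$ is arbitrary, the set where $|v(F(n))|>\log n$ has density zero. ∎

**Proof of Theorem C.** The regions form a linear family without corridors, and for $n\ge1$ the table is $(2n+1)P$.

Reflections in the walls preserve the system of lines $x\pm y\in(2n+1)\mathbb Z$. A trajectory off these lines therefore stays parallel to a dilated mirror curve $\gamma$ and closes up with it. So all total shifts vanish, we may take $Q=4$ and $q=1$, and the bands correspond to the mirror curves. The band of $\gamma$ has length $(2n+1)\ell(\gamma)$.

Each dilated open unit edge or open unit square contains an even number of lattice points. So the orbits in the band have the same parity of $h$ as $\gamma$. Their weight is therefore $c(\gamma)$ or $(2n+1)c(\gamma)$.

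It follows that $L(n)=2^{\mu(P)}u(n)$, where $u$ is a polynomial taking only unit values on $\mathbb Z_2$. By Lemma 1, $u(n)^n$ is regular, hence locally analytic. Put $f(n)=u(n)^nF(n)$.

If the regions are tileable, $f$ vanishes identically on no disc. It then has finitely many zeros $\alpha_j$ in $\mathbb Z_2$, listed with multiplicity. The function $f(n)/\prod_j(n-\alpha_j)$ is continuous and nowhere zero on $\mathbb Z_2$. Its valuation $\nu$ is locally constant, hence periodic modulo a power of 2. ∎

## 7. Proof of Theorem D

Let $K$ be the Kasteleyn matrix of the square $R=[1,2r]^2$, with weights $1$ and $i$. Put $b_j=(j,j)$ and $w_j=(j+1,j)$. Let $\zeta$ be a primitive $(2r+1)$st root of unity, and set
$$s_p(x)=\zeta^{px}-\zeta^{-px},\qquad\lambda_p=\zeta^p+\zeta^{-p}.$$
The path on $2r$ vertices has eigenvectors $(\pm1)^xs_p(x)$ with eigenvalues $\pm\lambda_p$, for $1\le p\le r$. They satisfy $\sum_xs_p(x)^2=-2(2r+1)$. Diagonalizing in both coordinates and summing over the signs gives
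$$
K^{-1}(b_a,w_j)=\frac1{(2r+1)^2}\sum_{p,l=1}^r s_p(a)s_p(j+1)s_l(a)s_l(j)\,\frac{t_{pl}}{\lambda_p^2+\lambda_l^2},
$$
where $t_{pl}=\lambda_p$ if $a+j$ is even and $t_{pl}=-i\lambda_l$ otherwise.

Reduce modulo a prime above $2$ in $\mathbb Q(i,\zeta)$. There $\zeta$ still has order $2r+1$, so the $\lambda_p$ are distinct and nonzero. Thus $2K^{-1}(b_a,w_j)$ is integral at this prime, and only the terms with $p=l$ survive.

In characteristic 2 we have $s_p(a)^2=s_p(2a)$ and $s_p(j+1)s_p(j)=\lambda_p\sum_{m=1}^js_p(2m)$. Therefore
$$
2K^{-1}(b_a,w_j)\equiv\sum_{m=1}^j\sum_{p=1}^r\big(s_p(2a+2m)+s_p(2a-2m)\big).
$$
The sum $\sum_ps_p(x)$ reduces to $0$ if $2r+1$ divides $x$, and to $1$ otherwise. For $1\le a,m\le r$, the inner sum is thus $1$ when $a=m$ and $0$ otherwise. So $2K^{-1}(b_a,w_j)$ reduces to $1$ for $a\le j$ and to $0$ for $a>j$.

This matrix is unitriangular. Hence every principal $k\times k$ minor of $\big(K^{-1}(b_a,w_j)\big)_{a,j\le r}$ has valuation $-k$. By Jacobi's identity (cf. [Ke]), that minor equals, up to a power of $i$, the proportion of tilings containing the corresponding $k$ dominoes. Since $v(T(R))=r$ by [Pa], the number of such tilings has valuation $r-k$.

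In the inclusion–exclusion formula for the tilings containing none of the $k$ dominoes, the term involving all $k$ is the unique term of least valuation. So that number also has valuation $r-k$. ∎
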